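\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\def\E{\mathbb{E}}
\def\tE{\widetilde{\mathbb{E}}}
\def\reals{\mathbb{R}}
\def\bbG{\mathbb{G}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\sT{{\sf T}}
\def\sK{{\sf K}}
\def\val{{\sf Val}}
\def\las{{\sf Las}}
\def\Tr{{\sf Tr}}
\def\sgn{{\rm sgn}}
\def\eps{\varepsilon}
\def\ls{\lessapprox}
\def\tsigma{\widetilde{\sigma}}
\def\tS{\widetilde{S}}
\def\hQ{\widehat{Q}}

\title{Tight Sum-of-Squares Bounds for the Hidden Clique Problem\\
at Every Fixed Degree and Every Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
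Let $G$ be an Erd\H{o}s--R\'enyi graph with $n$ vertices and edge probability
$p\le 1/2$. We ask how large a clique hidden in $G$ must be before the
degree-$d$ Sum of Squares (SOS) relaxation detects it. Deshpande and Montanari
proved that, for $d=4$, the value of the relaxation on $G$ is at least of order
$n^{1/3}p^4/\log n$. Later work reached $n^{1/2-o(1)}$ for $p=1/2$, leaving open
the dependence on $p$.

Here we determine the value of their relaxation, up to polylogarithmic factors,
for every fixed even degree and every $p\le 1/2$. The answer is an explicit
formula with several phases. For $d=4$ it is successively $n^{1/2}p^2$,
$(np^2)^{1/3}$, $n^{1/2}p^{5/4}$ and $1$, with transitions at $p=n^{-1/8}$,
$n^{-2/7}$ and $n^{-2/5}$. We also determine the degree-$4$ value when the
entrywise nonnegativity constraints are dropped, and find that it can be
polynomially larger. Our witness is a small perturbation of the Meka--Wigderson
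witness, indexed by a finite family of graphs. We prove its positivity by showing
that the largest term in each of its quadratic forms is close to a sum of squares.
\end{abstract}

\tableofcontents

\section{Introduction}

Many detection problems can be solved by exhaustive search at signal strengths
where simple algorithms fail. Hierarchies of convex relaxations give a way to
measure this gap without any complexity assumption: one fixes a level of the
hierarchy and asks for the weakest signal that it detects. A full answer needs a
certificate above the threshold and a feasible solution, or witness, below it.
We provide both for cliques hidden in sparse random graphs.

In the hidden clique problem we observe a graph $G$ on the vertex set
$[n]=\{1,\dots,n\}$, and have to decide between two possibilities:
\begin{description}
\item[Hypothesis $H_0$:] $G\sim\bbG(n,p)$, that is, each pair is an edge
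independently with probability $p$.
\item[Hypothesis $H_1$:] $G$ is obtained from $\bbG(n,p)$ by adding all the edges
inside a uniformly random set of $k$ vertices.
\end{description}
The Sum of Squares (SOS) hierarchy \cite{Las,Par} gives, for each even degree
$d=2r$, an upper bound $\val(G;d)$ on the clique number. The associated test
works exactly when $k$ exceeds the typical value of $\val(G;d)$ under $H_0$.

Most of what is known concerns $p=1/2$. A spectral method then succeeds for $k$
of order $\sqrt n$ \cite{AKS}, and a bounded number of Lov\'asz--Schrijver rounds
gains only a constant factor \cite{FK}. For SOS, Meka and Wigderson \cite{MW}
proposed a witness. Its analysis gave lower bounds of $n^{1/d}$ \cite{MPW}, of
$n^{1/3}$ for $d=4$ \cite{DM}, and of $n^{1/(r+1)}$ \cite{HKP}, up to logarithms.
An argument of Kelner, developed in \cite{HKP}, shows that this witness goes no
further. Hopkins, Kothari and Potechin \cite{HKP} and Raghavendra and Schramm
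\cite{RS} corrected it to reach $\sqrt n/{\rm polylog}(n)$ at degree $4$, and Xu,
Fu, Qiao and Tao \cite{XFQT} recently removed the logarithms. For general $d$,
Barak et al.\ \cite{BHK} obtained $n^{1/2-O(\sqrt{d/\log n})}$ by
pseudo-calibration, and Pang \cite{Pang} incorporated an exact constraint on the
size of the clique.

Much less is known when $p=n^{-a}$ with $a>0$. The clique number is then bounded,
about $2/a$, so a large enough constant degree solves the problem, and the issue
is the tradeoff among $d$, $p$ and $k$. At degree $2$, the Lov\'asz bound has
order $\sqrt{np}$ \cite{Juh,CO}; see \cite{PX} for the sharp constant at $p=1/2$.
At degree $4$, the main theorem of Deshpande and Montanari \cite[Theorem 1]{DM}
yields
\begin{align}
\val(G;4)\ge c\,\frac{n^{1/3}p^4}{\log n}\,,\label{eq:DM}
\end{align}
which is informative for $a<1/12$. We are not aware of any later improvement of
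(\ref{eq:DM}) for polynomially small $p$. The known SOS lower bounds on sparse
graphs concern other problems, such as independent sets \cite{JPRTX} and
subgraphs of polynomially small density \cite{JPRX}. For cliques in
$\bbG(n,n^{-a})$, de Rezende, Potechin and Risse \cite{dRPR} proved lower bounds
on the coefficient size of Sherali--Adams refutations.

In this paper we find the value of the relaxation of \cite{DM} for all fixed
degrees and all $p\le 1/2$. Let
\begin{align}
E_{t,s}\equiv n^s p^{\,ts+\binom s2}\,,
\end{align}
which is the order of the expected number of ways to extend a $t$-clique by $s$
vertices. We prove that, up to polylogarithmic factors, $\val(G;2r)$ equals
\begin{align}
k_r(n,p)\equiv\max\Big\{1,\;\min_{1\le s\le r}\,
\max\Big(E_{r,s}^{1/(r+s)},\,E_{2r,s}^{1/(2s)}\Big)\Big\}\,.\label{eq:kr}
\end{align}
Table \ref{tab:phases} spells this out for $d=4$ and $d=6$. For instance, at
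$p=n^{-1/12}$, where (\ref{eq:DM}) becomes trivial, the degree-$4$ value is
$n^{1/3+o(1)}$. For fixed $a$, the integrality gap at degree $2r$ is polynomial
if and only if $a<2/(3r-1)$. This is also the threshold for $G$ to contain a
clique with $3r$ vertices.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llccccc}
\hline
$d=4$ & range of $a$ & $[0,\frac18]$ & $[\frac18,\frac27]$ & $[\frac27,\frac25]$ & &\\
 & $k_2(n,p)$ & $n^{1/2}p^2$ & $(np^2)^{1/3}$ & $n^{1/2}p^{5/4}$ & &\\
\hline
$d=6$ & range of $a$ & $[0,\frac2{37}]$ & $[\frac2{37},\frac1{16}]$ &
$[\frac1{16},\frac19]$ & $[\frac19,\frac15]$ & $[\frac15,\frac14]$\\
 & $k_3(n,p)$ & $n^{1/2}p^{13/4}$ & $(n^2p^7)^{1/5}$ & $n^{1/2}p^3$ &
$(np^3)^{1/4}$ & $n^{1/2}p^2$\\
\hline
\end{tabular}
\caption{The SOS value on $\bbG(n,n^{-a})$, up to polylogarithmic factors. For
larger $a$ we have $k_r=1$.}\label{tab:phases}
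\end{table}

The analysis has three further consequences:
\begin{itemize}
\item At $p=1/2$ it gives $\sqrt n/{\rm polylog}(n)$ for every fixed degree,
whereas the bound of \cite{BHK} loses a factor $\exp(\Theta(\sqrt{\log n}))$. We do
not treat growing degrees, and for $d\le4$ and $p=1/2$ the results of
\cite{Juh,XFQT} are sharper than ours by logarithmic factors.
\item The uncorrected Meka--Wigderson witness is feasible well beyond the range
found in \cite{DM}. At degree $4$ it is optimal, up to logarithms, for all
$n^{-2/5}<p\le n^{-1/8}$.
\item The relaxation of \cite{DM} requires all entries of the moment matrix to be
nonnegative. We also determine the degree-$4$ value without this requirement. It
is larger by a power of $n$ for every fixed $a\in(0,1/5)$.
\end{itemize}

Section \ref{sec:Main} contains the formal statements. Section \ref{sec:Strategy}
introduces the objects from which the witness is built and outlines the argument.
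The proofs are in Section \ref{sec:Proofs}.

\section{Main results}\label{sec:Main}

We first state the positivity theorem for our witness, and then its consequences
for the relaxation. The integer $r\ge1$ is fixed, and $n$ is large enough in
terms of $r$. We write $x\ls y$ if $x\le(\log n)^Cy$ for a constant $C=C(r)$, and
$x\approx y$ if $x\ls y\ls x$. All statements are uniform in $p$.

\subsection{Positivity of the corrected Meka--Wigderson witness}

For $T\subseteq[n]$, let $\cG_T$ be $1$ if $T$ is a clique of $G$, and $0$
otherwise. Given real numbers $X=(X_T)_{|T|\le 2r}$, their moment matrix is
\begin{align}
M(X)\equiv\big(X_{A\cup B}\big)_{A,B\subseteq[n],\;|A|,|B|\le r}\,.
\end{align}
The Meka--Wigderson witness, in the form used in \cite{DM}, is
$X_T=\alpha_{|T|}\cG_T$.

\begin{theorem}\label{thm:main}
Let $n^{-2/(3r-1)}<p\le1/2$, $G\sim\bbG(n,p)$ and $k=k_r(n,p)$. There are
deterministic parameters $\alpha_t\approx(k/n)^tp^{-\binom t2}$, $0\le t\le 2r$,
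such that with probability at least $1-n^{-2}$ there exists $X$ with
$X_\emptyset=1$ and
\begin{align}
M(X)\succeq0\,,\qquad X_T=\alpha_{|T|}\,\cG_T\,(1+\eps_T)\,,\qquad
|\eps_T|\le\frac1{\log n}\,.
\end{align}
The same statement holds with $\eps_T=0$ for all $T$ if we take instead
\begin{align}
k=k^0_r(n,p)\equiv\min\big\{(np^r)^{1/(r+1)},\;n^{1/2}p^{(3r-1)/4}\big\}\,.
\end{align}
\end{theorem}

The proof is in Section \ref{sec:Tech}. It checks the hypotheses of a general
criterion for positivity, Proposition \ref{prop:psd}.

\subsection{The Sum of Squares threshold for Hidden Clique}

Let $\val(G;2r)$ be the value of the following semidefinite program, which for
$r=2$ is the one studied in \cite{DM}:
\begin{align}
\text{maximize}\quad&\sum_{i\in[n]}X_{\{i\}}\,,\label{eq:sdp}\\
\text{subject to}\quad&M(X)\succeq0\,,\quad X_\emptyset=1\,,\quad X_T\in[0,1]\,,\nonumber\\
&X_T=0\ \text{ whenever }\cG_T=0\,.\nonumber
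\end{align}
The next proposition, proved in Section \ref{sec:Upper}, says that no feasible
point does substantially better than ours.

\begin{proposition}\label{prop:upper}
Let $p\le1/2$ and $G\sim\bbG(n,p)$. With probability at least $1-n^{-2}$, we have
$\val(G;2r)\ls k_r(n,p)$.
\end{proposition}

\begin{theorem}\label{thm:value}
Let $0<p\le1/2$ and $G\sim\bbG(n,p)$. With probability at least $1-n^{-1}$,
\begin{align}
\val(G;2r)\approx k_r(n,p)\,.
\end{align}
\end{theorem}
\begin{proof}
Only the lower bound remains. If $p\le n^{-2/(3r-1)}$, then
$E_{2r,r}\le E_{r,r}\le1$, so $k_r=1\le\val(G;2r)$. Otherwise take $X$ from
Theorem \ref{thm:main}. Its entries are nonnegative and vanish off cliques. They
are at most $1$, since the $2\times2$ minors of $M(X)$ give $X_A^2\le X_A$ and
$X_{A\cup B}^2\le X_AX_B$. Hence $X$ is feasible, with objective value
$(1+o(1))n\alpha_1\approx k_r$.
\end{proof}

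Consider the test that declares $H_1$ when $\val(G;2r)\ge k$. It is always correct
under $H_1$, so Theorem \ref{thm:value} locates its threshold.

\begin{corollary}
There is $C=C(r)$ such that the following holds for all $p\le1/2$. If
$k\ge k_r(n,p)(\log n)^C$, the degree-$2r$ SOS test is correct with high
probability under both hypotheses. If $k\le k_r(n,p)(\log n)^{-C}$, it declares
$H_1$ with high probability under both.
\end{corollary}

\subsection{The role of the nonnegativity constraints}

Let $\las(G;2r)\ge\val(G;2r)$ be the value of (\ref{eq:sdp}) without the
constraints $X_T\in[0,1]$. This is the plain Lasserre relaxation, and our lower
bound applies to it as well.

\begin{theorem}\label{thm:las}
Let $0<p\le1/2$ and $G\sim\bbG(n,p)$. With probability at least $1-n^{-1}$,
\begin{align}
\las(G;4)&\approx\max\big\{k_2(n,p),\,n^{1/2}p^{3/2}\big\}\,,\label{eq:las4}\\
k_r(n,p)\ls\las(G;2r)&\ls\max\big\{1,\,n^{1/2}p^{(3r-1)/4}\big\}\,.\label{eq:lasr}
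\end{align}
\end{theorem}

At $p=n^{-1/8}$, the two degree-$4$ values are thus about $n^{1/4}$ and
$n^{5/16}$. The two sides of (\ref{eq:lasr}) agree when $p\le n^{-2/(3r+1)}$. For
$r\ge3$ and $0<a<2/(3r+1)$ we do not determine the exponent of $\las(G;2r)$.

\section{Further definitions and proof strategy}\label{sec:Strategy}

We write $p=n^{-a}$, where $a$ may depend on $n$, and $g_e=\cG_e-p$ for a pair
$e\subseteq[n]$. The witness is a polynomial in the $g_e$, with terms indexed by
small graphs. We use the same letter for a graph and its vertex set, and subsets
carry the induced edges. The \emph{weight} of a set $R\subseteq H$ that spans
$e(R)$ edges is
\begin{align}
w(R)=w_H(R)\equiv|R|-a\,e(R)\,.
\end{align}
A clique on $t$ vertices has weight $w_t\equiv t-a\binom t2$, and
$E_{t,s}=n^{h(t,s)}$ with
\begin{align}
h(t,s)\equiv w_{t+s}-w_t=s\Big(1-at-a\,\frac{s-1}2\Big)\,.
\end{align}
A \emph{labeling} of $H$ is an injective map $\ell:H\to[n]$, and we put
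$g_\ell=\prod_{e}g_{\ell(e)}$, the product being over the edges of $H$.

\begin{definition}
A \emph{shape} $\gamma=(H,U,V)$ is a graph $H$ with two vertex subsets $U,V$,
such that no vertex outside $U\cup V$ is isolated. A \emph{separation} of
$\gamma$ is a pair of sets $(L,L')$ with $L\cup L'=H$, $U\subseteq L$,
$V\subseteq L'$, and no edge between $L\setminus L'$ and $L'\setminus L$. Its
\emph{separator} is $L\cap L'$. The least weight of a separator is denoted by
$\rho(\gamma)$.
\end{definition}

\begin{definition}
A \emph{rooted graph} is a graph $H$ with a distinguished clique $T_H$ of at most
$2r$ \emph{roots}. The other vertices are called \emph{inner}, and none of them
may be isolated. We write $K_t$ for the $t$-clique all of whose vertices are roots.

A \emph{diagram} is a shape $\tau=(H,U,V)$ in which $U$ and $V$ are cliques of
size at most $r$. Its \emph{completion} $\bar\tau$ is the rooted graph with roots
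$U\cup V$, obtained by adding the missing edges inside $U\cup V$. Their number is
denoted by $m(\tau)$.
\end{definition}

\begin{definition}
A \emph{half} is a shape $\sigma=(L,U,S)$ in which $U$ is a clique of size at
most $r$. A separation $(L,L')$ of a diagram $(H,U,V)$, with separator $R$, has
the two halves $(L,U,R)$ and $(L',V,R)$. We use three operations on a half
$\sigma=(L,U,S)$.
\begin{enumerate}
\item The \emph{reflection} $\sigma\sigma^\sT$ consists of two copies of $L$ glued
along $S$, with the two copies of $U$ as distinguished sets. Edges inside $S$
appear once. It is a diagram if no vertex of $S\setminus U$ is isolated.
\item A \emph{truncation} is a half $(L_0,U,L_0\cap L_1)$, where $(L_0,L_1)$ is a
separation of $\sigma$. It is \emph{proper} if $(L_0,L_1)\ne(L,S)$. The separation
$(U,L)$ gives the \emph{trivial} half $(U,U,U)$.
\item A \emph{degeneration} is either $(L,U,\tS)$ with $S\subsetneq\tS\subseteq L$,
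or the half $\sigma-e$ obtained by deleting an edge $e\subseteq S$ with
$e\not\subseteq U$.
\end{enumerate}
\end{definition}

Let us explain where (\ref{eq:kr}) comes from. A solution of value $k$ puts
total mass about $k^t$ on the $t$-cliques. Think of an $(r+s)$-clique as a half
with $|U|=r$ and $S$ the remaining $s$ vertices, and reflect it. By
Cauchy--Schwarz, the centered count of the reflected graph, weighted by $X$, is
at least $k^{2(r+s)}/k^s$. Terms in which the two copies of $U$ coincide supply
$k^rE_{r,s}$. Terms in which they are disjoint supply at most $k^{2r}$ times the
fluctuation $E_{2r,s}^{1/2}$ of an extension count. This suggests the necessary
conditions
\begin{align}
k^{2r+s}\ls k^rE_{r,s}+k^{2r}E_{2r,s}^{1/2}\,,\qquad 1\le s\le r\,,
\end{align}
which amount to $k\ls k_r$. The case $s=1$, without the last term, is Kelner's
obstruction \cite{HKP}.

Most of the work is to show that there are no other obstructions. Our witness is,
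up to normalization,
\begin{align}
X_T=\cG_T\sum_{H\in\cF}\Gamma^{\Phi(H)}\,n^{(F(H)-w(H))/2}
\sum_{\ell:\,\ell(T_H)=T}g_\ell\,.\label{eq:witness}
\end{align}
Here $\cF$ is a finite family of rooted graphs, taken up to isomorphism, and
$F:\cF\to\reals$ fixes the powers of $n$. The factor $\Gamma$ is a large power of
$\log n$, and $\Phi$ is an integer-valued potential. The cliques $K_t$ give the
Meka--Wigderson witness. For $r=2$, the $5$-clique with four roots gives the
correction of \cite{HKP,RS}.

A quadratic form $\langle f,M(X)f\rangle$ is a sum of boundedly many terms, one
for each diagram. We cut a diagram at a separator and bound its term by the
geometric mean of two sums of squares, one for each half. The potential is chosen
so that this step gains a factor $\Gamma^{1/2}$, unless the diagram is itself a
reflection. In turn, each sum of squares equals the term of the corresponding
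reflection, up to degenerations, and these gain a factor $\Gamma$. So the largest
term is positive, and all negative terms are negligible compared with it. For
this to work, $\cF$ must be closed under the reflections that we use. We prove
that this closure is finite, which is why only logarithms are lost.

Several ingredients are borrowed. Factorization along minimum separators comes
from \cite{BHK}, and was turned into general conditions on coefficients in
\cite{PR}. Weighted separators come from \cite{JPRTX,JPRX}. The potential uses the
reflection positivity of homomorphism counts \cite{FLS}, and Lov\'asz's argument
that these counts determine a graph \cite{Lov}.

\section{Proofs}\label{sec:Proofs}

\subsection{Definitions and notations}

Adding edges to $G$ cannot decrease $\val$ or $\las$, both are at least $1$, and
the claimed upper bounds at degree $2r$ equal $1$ at $p=n^{-2/(3r-1)}$. We can
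therefore assume throughout that $0<a\le2/(3r-1)$. The sequence $w_t$ is concave,
and
\begin{align}
&w_{t-i}+w_{t+i}=2w_t-ai^2\,,\label{eq:wconc}\\
&0=w_0\le w_1\le\dots\le w_r\le w_t\qquad\text{for }r\le t\le2r\,.\label{eq:wmono}
\end{align}
In any graph $w(R)\ge w_{|R|}$, and deleting edges cannot decrease weights. The
weight is submodular: $w(A\cup B)+w(A\cap B)\le w(A)+w(B)$, with equality if no
edge joins $A\setminus B$ to $B\setminus A$.

The \emph{size} of a half $(L,U,S)$ is $|L|+|L\setminus S|$, the number of
vertices of its reflection. A truncation $(L_0,U,S_0)$ satisfies
$L_0\setminus S_0\subseteq L\setminus S$. In particular
$U\setminus S_0\subseteq U\setminus S$, and proper truncations have smaller size.
A truncation of a truncation is a truncation: if the two separations are
$(L_0,L_1)$ and $(L_{00},L_{01})$, use $(L_{00},L_{01}\cup L_1)$.

Let $D=D(r)$ be a bound on the number of vertices of all the graphs that we use.
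We take it to be a power of two. For a rooted graph $H$, let $H^\circ$ be obtained
by deleting the edges inside $T_H$ and marking the roots. Set
$\Psi(H)=\sum_{\sK}\hom(H^\circ,\sK)$. The sum is over isomorphism classes of
graphs $\sK$ with at most $D$ vertices, each vertex being marked or unmarked, and
homomorphisms must preserve both types. The potential is
\begin{align}
\Phi(H)\equiv-\theta^3|H|-\theta^2|T_H|+\theta\,\Psi(H)-e(H)\,.\label{eq:Phi}
\end{align}
The integer $\theta=\theta(D)$ is so large that the sign of any expression
$\Phi(H_1)+\Phi(H_2)-2\Phi(H_3)$ is decided by the first of the four terms in
(\ref{eq:Phi}) that does not cancel.

An \emph{$\cF$-diagram} is a diagram $\tau$ with $\bar\tau\in\cF$. For these, and
for halves $\sigma=(L,U,S)$ whose reflection is an $\cF$-diagram, we set
\begin{align}
\Phi(\tau)\equiv\Phi(\bar\tau)\,,\qquad F(\tau)\equiv F(\bar\tau)-a\,m(\tau)\,,
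\qquad\Lambda(\sigma)\equiv F(\sigma\sigma^\sT)-w(S)\,.\label{eq:score}
\end{align}
We call $\Lambda(\sigma)$ the \emph{score} of $\sigma$.

\subsection{Main technical result and proof of Theorem \ref{thm:main}}\label{sec:Tech}

The criterion below reduces positivity to finitely many inequalities between
exponents.

\begin{proposition}\label{prop:psd}
Let $\cF$ be a family of rooted graphs with at most $D$ vertices, let
$F:\cF\to\reals$, and let $\cE$ be a set of halves whose reflections are
$\cF$-diagrams. Assume the following.
\begin{itemize}
\item[(A)] Every $\cF$-diagram $\tau$ has a separation whose two halves have
truncations $\sigma,\sigma'\in\cE$ with
\[2\big(F(\tau)-\rho(\tau)\big)\le\Lambda(\sigma)+\Lambda(\sigma')\,.\]
\item[(B)] Every degeneration $\tsigma$ of a half $\sigma=(L,U,S)\in\cE$ has a
truncation $\sigma_0\in\cE$ with
\[\Lambda(\sigma)+2\big(w(S)-\rho(\tsigma)\big)\le\Lambda(\sigma_0)\,.\]
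\end{itemize}
Let $\Gamma=(\log n)^C$, with $C$ large enough in terms of $D$. Then, on the event
of Corollary \ref{cor:event}, which has probability at least $1-n^{-2}$, the
witness (\ref{eq:witness}) satisfies $M(X)\succeq0$.
\end{proposition}

We now construct the family to which we apply it. Let $\beta>0$ be such that
\begin{align}
\text{for each }s\in\{1,\dots,r\}:\qquad\beta(r+s)\le h(r,s)\quad\text{or}\quad
2\beta s\le h(2r,s)\,.\label{eq:beta}
\end{align}
This says that $1<n^\beta\le k_r(n,p)$. The case $s=r$ implies
$1-2\beta\ge a(3r-1)/2$. Define
\begin{align}
z_t\equiv2\beta t-w_t\,,\qquad y(q,i)\equiv z_{q+i}-ai^2\,.
\end{align}
For $0\le i'\le i\le q\le r$, the last inequality gives
\begin{align}
y(q,i')-y(q,i)=(i-i')\Big(1-2\beta-aq+a\,\frac{i+i'+1}2\Big)\ge a\,i\,(i-i')\,.
\label{eq:ymono}
\end{align}
We take $F(H)=z_{|T_H|}$. The score (\ref{eq:score}) then becomes
\begin{align}
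\Lambda(L,U,S)=y\big(|U|,|U\setminus S|\big)-w(S)\,,\label{eq:score2}
\end{align}
and we use this formula to define the score of every half. A half is
\emph{essential} if its score is strictly larger than that of each of its proper
truncations. The reflection of an essential half is a diagram, because dropping an
isolated vertex of $S\setminus U$ is a truncation that increases the score.

We say that $(L,U,S)$ \emph{sits in} a rooted graph $H$ if $L$ is a subgraph of
$H$, not necessarily induced, and every vertex of $L\setminus(U\cup S)$ is an
inner vertex of $H$ with the same neighbors in $L$ as in $H$. The halves of a
separation of $\tau$ sit in $\bar\tau$. Truncations and degenerations of a half
that sits in $H$ also sit in $H$.

Let $\cF$ be the smallest family that contains $K_0,\dots,K_{2r}$ and is closed
under the following rule: if an essential half $\sigma$ sits in a member of $\cF$,
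then the completion of $\sigma\sigma^\sT$ belongs to $\cF$.

\begin{proposition}\label{prop:family}
Under condition (\ref{eq:beta}), every $H\in\cF$ has the following properties.
\begin{itemize}
\item[$(i)$] $w(R)\ge w_r$ for all $R\subseteq H$ with $|R|\ge r$.
\item[$(ii)$] $w(R)\ge w(T_H)$ for all $R\supseteq T_H$.
\item[$(iii)$] $|H|$ is bounded by a constant that depends only on $r$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n^\beta=k_r(n,p)$, and let $\cE$ be the set of essential halves that sit in
members of $\cF$. Suppose a half sits in a member of $\cF$. Among its truncations
of maximal score, one of least size is essential, and so lies in $\cE$. In
checking (A) and (B) it is therefore enough to find arbitrary truncations with the
required scores.

\emph{Condition (A).} Let $\tau=(H,U,V)$ be an $\cF$-diagram. The set $U$ is a
separator of weight at most $w_r$. By Proposition \ref{prop:family}$(i)$, there is
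thus a separation whose separator $R$ has $w(R)=\rho(\tau)$ and $|R|\le r$. Put
$b=|R\cap(U\cup V)|$, $i=|U\setminus R|$ and $j=|V\setminus R|$. Then
$|U\cup V|=b+i+j$ and $m(\tau)\ge ij$, so
\begin{align}
2F(\tau)\le2z_{b+i+j}-2aij=(z_{b+2i}-ai^2)+(z_{b+2j}-aj^2)\,.
\end{align}
Let $q=|U|$ and $s=|(R\cap V)\setminus U|\le r$, so that $b=q-i+s$. By symmetry,
it suffices to find a truncation of the left half $(L,U,R)$ with score at least
\begin{align}
\Lambda_*\equiv z_{q+i+s}-ai^2-w(R)\,.\label{eq:target}
\end{align}
We try the half itself and the trivial half. Using $w(R)\ge w_{|R|}\ge w_b$ and
(\ref{eq:wconc}) for the second, we get
\begin{align}
\Lambda(L,U,R)-\Lambda_*&=h(q+i,s)-2\beta s\ge h(2r,s)-2\beta s\,,\label{eq:opt1}\\
\Lambda(U,U,U)-\Lambda_*&\ge2\big(h(q,s)-\beta(i+s)\big)
\ge2\big(h(r,s)-\beta(r+s)\big)\,.\label{eq:opt2}
\end{align}
The first difference is zero if $s=0$. If $s\ge1$, one of the two is nonnegative
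by (\ref{eq:beta}).

\emph{Condition (B).} Let $\sigma=(L,U,S)\in\cE$. By (\ref{eq:ymono}), the term
$y$ in (\ref{eq:score2}) does not decrease under truncation or degeneration. Since
$\sigma$ is essential, it follows that $\rho(\sigma)=w(S)$. Every separation of a
degeneration $\tsigma$ is a separation of $\sigma$, and weights in $\tsigma$ are at
least as large. Hence $\rho(\tsigma)\ge w(S)$. Truncating $\tsigma$ at a separator
of least weight gives a score of at least
\[\Lambda(\sigma)+w(S)-\rho(\tsigma)\ge\Lambda(\sigma)+2\big(w(S)-\rho(\tsigma)\big)\,.\]

\emph{The entries.} By Propositions \ref{prop:psd} and \ref{prop:family}$(iii)$,
the witness (\ref{eq:witness}) has $M(X)\succeq0$. Let $T$ be a $t$-clique of $G$.
The term $H=K_t$ contributes to $X_T$ the amount
\begin{align}
\alpha'_t=t!\,(1-p)^{\binom t2}\,\Gamma^{\Phi(K_t)}\,n^{\beta t-w_t}\,,\qquad
n^{\beta t-w_t}=(k/n)^tp^{-\binom t2}\,.\label{eq:alpha}
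\end{align}
Any other $H\in\cF$ with $t$ roots has $\Phi(H)\le\Phi(K_t)-1$. The shape
$(H,T_H,T_H)$ has a diagonal matrix, and $\rho=w_t$ by Proposition
\ref{prop:family}$(ii)$. So Corollary \ref{cor:event} bounds the inner sum in
(\ref{eq:witness}) by $n^{(w(H)-w_t)/2}$, up to a power of $\log n$ that does not
depend on $\Gamma$. For $\Gamma$ large enough we obtain
$|X_T/\alpha'_t-1|\le(\log n)^{-2}$. Dividing $X$ by $X_\emptyset$ proves the
first claim, with $\alpha_t=\alpha_t'/\alpha_0'$.

\emph{The uncorrected witness.} Now take $n^\beta=k_r^0(n,p)$. Then
$\beta(r+s)\le h(r,s)$ holds for $s=1$ and $s=r$, and so for all $1\le s\le r$ by
concavity. Use the family $\{K_0,\dots,K_{2r}\}$ with the same formula for $F$,
and the set $\cE_0$ of halves $(U,U,S)$ with $S\subseteq U$. In (A), the half
$(L,U,R)$ lies in $\cE_0$ when $s=0$, and (\ref{eq:opt2}) applies when $s\ge1$.
In (B), a degeneration $(U,U,\tS)$ lies in $\cE_0$ and has
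$\rho=w(\tS)\ge w(S)$, so by (\ref{eq:ymono}) it can serve as its own truncation.
Proposition \ref{prop:psd} now gives the second claim.
\end{proof}

The rest of the section is organized as follows. Section \ref{sec:Moment} bounds
the norms of the random matrices that we need. Section \ref{sec:Forms} deduces
three inequalities between quadratic forms, and Section \ref{sec:ProofPSD} combines
them to prove Proposition \ref{prop:psd}. Proposition \ref{prop:family} is proved
in Section \ref{sec:Family}. The last two subsections prove Proposition
\ref{prop:upper} and Theorem \ref{thm:las}.

\subsection{Graph matrices and moment method}\label{sec:Moment}

Let $\gamma=(H,U,V)$ be a shape, and let $(\Omega_v)_{v\in H}$ be disjoint subsets
of $[n]$. To each edge $e$ of $H$ attach a function $\psi_e$ of one variable $g$,
which is distributed as $g_{\{1,2\}}$. Assume $|\psi_e(g)|\le1$ and
\begin{align}
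\E\,\psi_e(g)=0\ \text{ unless $e\subseteq U$ or $e\subseteq V$}\,,\qquad
\E\,\psi_e(g)^2\le2p\ \text{ unless $e\subseteq U\cap V$}\,.\label{eq:psi}
\end{align}
Define a matrix $J$, with rows and columns indexed by labelings $\xi$ of $U$ and
$\zeta$ of $V$, by
\begin{align}
J_{\xi,\zeta}=\sum_{\ell}\prod_{e}\psi_e(g_{\ell(e)})\,.\label{eq:J}
\end{align}
The sum is over labelings that extend $\xi$ and $\zeta$ and have
$\ell(v)\in\Omega_v$ for all $v$. The next lemma is a variant of the graph matrix
norm bounds of \cite{AMP,JPRTX,RT}. We include a proof because we need the general
functions $\psi_e$.

\begin{lemma}\label{lem:norm}
For every fixed $\gamma$ and $c>0$ there is a constant $C$ such that, with
probability at least $1-n^{-c}$,
\[\|J\|_2\le C(\log n)^{|H|}\,n^{(w(H)-\rho(\gamma))/2}\,.\]
\end{lemma}
\begin{proof}
Expand $\E\Tr\{(JJ^\sT)^m\}$ as a sum over cyclic sequences of labelings
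$\ell_1,\dots,\ell_{2m}$, in which $\ell_j$ and $\ell_{j+1}$ agree on $V$ for odd
$j$ and on $U$ for even $j$. As the $\Omega_v$ are disjoint, each label comes from
only one vertex of $H$. Labeled edges inside $U$ or $V$ are automatically
repeated. So a term vanishes unless every labeled edge occurs at least twice.

Consider a nonvanishing term with $v_*$ distinct labels and $e_*$ distinct labeled
edges. By (\ref{eq:psi}) its absolute value is at most $(2p)^{e_*}n^{O(1)}$. The
last factor accounts for the edges inside $U\cap V$, each of which has a single
image, and uses $p\ge1/n$.

Let $L_j^-$ be the set of vertices $v$ such that $\ell_j(v)=\ell_{j'}(v)$ for some
$j'<j$, and define $L_j^+$ in the same way with $j'>j$. At step $j$, the new
labels are those of $H\setminus L_j^-$, and every edge not contained in $L_j^-$ is
new. The same holds in reverse order, so for either sign
\[v_*-ae_*\le\sum_{j=1}^{2m}\big(w(H)-w(L_j^\pm)\big)\,.\]
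For $1<j<2m$, one of the sets $L_j^\pm$ contains $U$ and the other contains $V$.
Every edge lies inside one of them, and no vertex outside $U\cup V$ is isolated.
They thus form a separation, and $w(L_j^-)+w(L_j^+)\ge w(H)+\rho(\gamma)$.
Averaging the two bounds gives $v_*-ae_*\le m(w(H)-\rho(\gamma))+O(1)$.

There are at most $(2m)^{2m|H|}$ patterns of coincidences among the labels, and
each is realized by at most $n^{v_*}$ sequences. Therefore
\[\E\Tr\{(JJ^\sT)^m\}\le(2m)^{2m|H|}\,2^{2m\,e(H)}\,n^{m(w(H)-\rho(\gamma))+O(1)}\,.\]
Take $m=\lceil\log n\rceil$ and apply Markov's inequality.
\end{proof}

The sets $\Omega_v$ will come from a random coloring, as in \cite{AMP}. Let
$\chi:[n]\to[D]$ be uniform over a family of $n^{O(1)}$ colorings, chosen so that
any $2D$ values of $\chi$ are independent and uniform. For example, evaluate a
random polynomial of degree less than $2D$ over a binary field with between $n$
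and $2n$ elements, and keep $\log_2D$ bits. Give distinct colors to the vertices of
$H$, and let $\Omega_v$ be the class of $\chi$ with the color of $v$. A labeling
with $\ell(v)\in\Omega_v$ for all $v$ is called \emph{colored}.

We also let $J_\gamma$ be the matrix (\ref{eq:J}) with $\psi_e(g)=g$ and no
restriction to the sets $\Omega_v$. It is $D^{|H|}$ times the average over $\chi$
of the colored version. A union bound gives the following.

\begin{corollary}\label{cor:event}
With probability at least $1-n^{-2}$, we have
\[\|J\|_2\ls n^{(w(H)-\rho(\gamma))/2}\,,\qquad
\|J_\gamma\|_2\ls n^{(w(H)-\rho(\gamma))/2}\]
simultaneously for all shapes with at most $D$ vertices, all colorings in the
family, all assignments of distinct colors, and all choices of $\psi_e$ among
$g$, $|g|^{1/2}$, $\sgn(g)|g|^{1/2}$, $\sgn(g)$ and $1$ that satisfy (\ref{eq:psi}).
\end{corollary}

Note that $\E|g|\le2p$. From now on $G$ is a fixed graph in this event.

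\subsection{Controlling the quadratic forms}\label{sec:Forms}

Fix a real function $f$ on the subsets of $[n]$ of size at most $r$, vanishing off
the cliques of $G$. For a diagram $\tau=(H,U,V)$, set
\begin{align}
Q(\tau)\equiv n^{-w(H)/2}\sum_\ell f(\ell(U))\,f(\ell(V))\,g_\ell\,.
\end{align}
For a half $\sigma=(L,U,S)$, define a vector $v_\sigma$, indexed by the colored
labelings $\xi$ of $S$, and a number $P(\sigma)\ge0$ by
\begin{align}
v_\sigma(\xi)\equiv\prod_{e\subseteq S}|g_{\xi(e)}|^{1/2}
\sum_{\ell}f(\ell(U))\prod_{e\not\subseteq S}g_{\ell(e)}\,,\qquad
P(\sigma)\equiv n^{-w(L)}\,\E_\chi\|v_\sigma\|_2^2\,.
\end{align}
Here $e$ runs over edges of $L$, and $\ell$ over colored labelings of $L$ that
extend $\xi$. By $2D$-wise independence, $P(\sigma)$ does not depend on which
distinct colors are given to the vertices of $L$.

\begin{lemma}\label{lem:cut}
Let $\sigma=(L,U,S)$ and $\sigma'=(L',V,S')$ be truncations of the two halves of a
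separation of a diagram $\tau=(H,U,V)$. Then
\[|Q(\tau)|\ls n^{(w(S)+w(S')-\rho(\tau))/2}\sqrt{P(\sigma)P(\sigma')}\,.\]
\end{lemma}
\begin{proof}
Let $H_0$ be what remains of $H$ after removing $L\setminus S$ and
$L'\setminus S'$. Then $\gamma=(H_0,S,S')$ is a shape, and
\[w(H)=w(L)-w(S)+w(H_0)+w(L')-w(S')\,.\]
Every separator of $\gamma$ is a separator of $\tau$, so
$\rho(\gamma)\ge\rho(\tau)$. Let $J$ be the colored matrix of $\gamma$ in which
$\psi_e$ is $g$, $\sgn(g)|g|^{1/2}$ or $\sgn(g)$, according to whether $e$ lies
inside none, one or both of $S,S'$. Distinct colors make injectivity automatic, so
\[Q(\tau)=D^{|H|}\,n^{-w(H)/2}\,\E_\chi\langle v_\sigma,Jv_{\sigma'}\rangle\,.\]
Corollary \ref{cor:event} and Cauchy--Schwarz give the claim.
\end{proof}

\begin{lemma}\label{lem:trunc}
If $\sigma_0=(L_0,U,S_0)$ is a truncation of $\sigma=(L,U,S)$, then
$P(\sigma)\ls n^{w(S_0)-\rho(\sigma)}P(\sigma_0)$.
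\end{lemma}
\begin{proof}
Let $(L_0,L_1)$ be the separation and $\gamma=(L_1,S_0,S)$. Then
$\rho(\gamma)\ge\rho(\sigma)$ and $w(L)=w(L_0)+w(L_1)-w(S_0)$. We have
$v_\sigma=J^\sT v_{\sigma_0}$ for the following colored matrix $J$ of $\gamma$.
The function $\psi_e$ is $\sgn(g)|g|^{1/2}$ if $e$ lies inside $S_0$ only,
$|g|^{1/2}$ if it lies inside $S$ only, $1$ if it lies inside both, and $g$
otherwise. Now use $\|J\|_2^2\ls n^{w(L_1)-\rho(\sigma)}$.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $\sigma=(L,U,S)$ be a half of size $u\le D$ whose reflection is a diagram.
Then, summing over the degenerations $\tsigma$ of $\sigma$,
\[\Big|D^{-u}n^{-w(S)/2}\,Q(\sigma\sigma^\sT)-P(\sigma)\Big|\le2\sum_{\tsigma}P(\tsigma)\,.\]
\end{lemma}
\begin{proof}
To a pair of colored labelings $\ell,\ell'$ of $L$ that agree on $S$, assign the
number
\[f(\ell(U))f(\ell'(U))\prod_{e\subseteq S}g_{\ell(e)}
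\prod_{e\not\subseteq S}g_{\ell(e)}g_{\ell'(e)}\,.\]
Let $I$ be the sum of these numbers over the pairs that differ at every vertex
outside $S$. Such pairs are the labelings of $\sigma\sigma^\sT$ with prescribed
colors. The reflection has weight $2w(L)-w(S)$, so
\[n^{-w(L)}\,\E_\chi I=D^{-u}n^{-w(S)/2}Q(\sigma\sigma^\sT)\,.\]
By inclusion--exclusion, $I=\sum_{\tS\supseteq S}(-1)^{|\tS\setminus S|}I_{\tS}$,
where $I_{\tS}$ is the sum over the pairs that agree on $\tS$.

If $\tS\ne S$, then $I_{\tS}$ is the same sum of squares as
$\|v_{(L,U,\tS)}\|_2^2$, except that each factor $|g|$ on an edge inside $\tS$ is
replaced by $g$ or $g^2$. Hence $|I_{\tS}|\le\|v_{(L,U,\tS)}\|_2^2$.

Finally, $I_S=\sum_\xi\pm v_\sigma(\xi)^2$, and the sign can be negative only if
$\xi$ sends an edge $e\subseteq S$ to a non-edge of $G$. If $e\subseteq U$, then
$v_\sigma(\xi)=0$ because $f$ vanishes off cliques. Otherwise
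$v_\sigma(\xi)^2=p\,v_{\sigma-e}(\xi)^2$. Thus
\[\big|I_S-\|v_\sigma\|_2^2\big|\le2p\sum_{e\subseteq S,\,e\not\subseteq U}\|v_{\sigma-e}\|_2^2\,.\]
Deleting an edge increases $w(L)$ by $a$, so
$p\,n^{-w(L)}\E_\chi\|v_{\sigma-e}\|_2^2=P(\sigma-e)$. Averaging over $\chi$
concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:psd}}\label{sec:ProofPSD}

We first record the two properties for which the potential was designed.

\begin{lemma}\label{lem:Phi}
Assume that $\tau$ and all the reflections below are diagrams with at most $D$
vertices.
\begin{itemize}
\item[$(a)$] Let $\sigma,\sigma'$ be truncations of the two halves of a separation
of $\tau$. Then either $\tau$ is isomorphic to $\sigma\sigma^\sT$, or
$\Phi(\sigma\sigma^\sT)+\Phi(\sigma'\sigma'^\sT)\ge2\Phi(\tau)+1$.
\item[$(b)$] Let $\sigma_0$ be a truncation of a degeneration of $\sigma$. Then
$\Phi(\sigma_0\sigma_0^\sT)\ge\Phi(\sigma\sigma^\sT)+1$.
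\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Let $\tau=(H,U,V)$, and let $(L,L')$ be the separation, with separator $R$.
The sizes of its two halves add up to $2|H|$. If either truncation is proper, the
first term of (\ref{eq:Phi}) gives the inequality. So assume $\sigma=(L,U,R)$ and
$\sigma'=(L',V,R)$.

The two reflections have $2|U|+2|V|-|U\cap R|-|V\cap R|$ roots in total. Since
$U\cap V\subseteq R$, this is at most $2|U\cup V|$. If it is smaller, the second
term gives the inequality. So assume $U\cap R=V\cap R=U\cap V$.

Let $L^\circ$ be $L$ with $U$ marked and the edges inside $U$ deleted, and define
$L'^\circ$ similarly from $V$. Then $\bar\tau^\circ$ consists of $L^\circ$ and
$L'^\circ$ glued along $R$. For $\xi:R\to\sK$, let $c(\sK,\xi)$ and $c'(\sK,\xi)$
count the homomorphisms from $L^\circ$ and from $L'^\circ$ to $\sK$ that extend
$\xi$. Evaluating $\Psi$ on completions, we have
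\[\Psi(\sigma\sigma^\sT)+\Psi(\sigma'\sigma'^\sT)-2\Psi(\tau)
=\sum_{\sK,\xi}\big(c(\sK,\xi)-c'(\sK,\xi)\big)^2\,.\]
If this is positive, the third term gives the inequality. Otherwise $c=c'$.
Sorting homomorphisms by their image, and using induction on subgraphs of $\sK$,
we see that the two counts also agree for homomorphisms that are onto both
vertices and edges. Taking $\sK=L^\circ$ and $\sK=L'^\circ$ shows that each of
these graphs maps onto the other, fixing $R$. Such a map is an isomorphism, and
so $\tau$ is isomorphic to $\sigma\sigma^\sT$.

$(b)$ If $\sigma_0$ has smaller size than $\sigma$, use the first term of
(\ref{eq:Phi}). Otherwise $\sigma_0=\sigma-e$. The edge $e$ has an inner endpoint,
so completion does not restore it. The first two terms are unchanged, $\Psi$ does
not decrease, and the number of edges drops by one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:psd}]
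We show that $\langle f,M(X)f\rangle\ge0$. Rows of $M(X)$ indexed by non-cliques
vanish, so we may assume that $f$ vanishes off cliques.

Insert (\ref{eq:witness}) in $\sum_{A,B}f(A)f(B)X_{A\cup B}$. A labeling with
$\ell(T_H)=A\cup B$ determines $U=\ell^{-1}(A)$ and $V=\ell^{-1}(B)$. For cliques
$A,B$, the indicator $\cG_{A\cup B}$ is the product of $\cG_e$ over the pairs
joining $A\setminus B$ to $B\setminus A$. Each such pair already carries a factor
$g_e$, and $\cG_eg_e=(1-p)(g_e+p)$. Choosing the summand $p$ deletes the edge,
which raises the weight by $a$ and lowers $F$ by $a$. Hence
\begin{align}
\langle f,M(X)f\rangle=\sum_\tau c_\tau\,\hQ(\tau)\,,\qquad
\hQ(\tau)\equiv\Gamma^{\Phi(\tau)}n^{F(\tau)/2}Q(\tau)\,.\label{eq:expand}
\end{align}
The sum is over all isomorphism classes of $\cF$-diagrams, and each $c_\tau$ lies
between two positive constants that depend only on $D$.

For $\sigma=(L,U,S)\in\cE$, define
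\[N(\sigma)\equiv\Gamma^{\Phi(\sigma\sigma^\sT)}\,n^{\Lambda(\sigma)/2+w(S)}P(\sigma)\,,
\qquad N_*\equiv\max_{\sigma\in\cE}N(\sigma)\ge0\,.\]
The logarithmic factors hidden below depend on neither $\Gamma$ nor $f$.

Let $\tsigma$ be a degeneration of $\sigma\in\cE$, and let $\sigma_0$ be given by
(B). Lemma \ref{lem:trunc}, the inequality in (B) and Lemma \ref{lem:Phi}$(b)$
yield
\[\Gamma^{\Phi(\sigma\sigma^\sT)}\,n^{\Lambda(\sigma)/2+w(S)}P(\tsigma)
\ls N(\sigma_0)/\Gamma\,.\]
Therefore Lemma \ref{lem:reflect} gives, with $u$ the size of $\sigma$,
\begin{align}
\big|\hQ(\sigma\sigma^\sT)-D^uN(\sigma)\big|\ls N_*/\Gamma\qquad
\text{for all }\sigma\in\cE\,.\label{eq:squares}
\end{align}
Next, let $\tau$ be an $\cF$-diagram that is not isomorphic to the reflection of a
member of $\cE$, and let $\sigma,\sigma'$ be given by (A). Lemma \ref{lem:cut}, the
inequality in (A) and Lemma \ref{lem:Phi}$(a)$ yield
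\begin{align}
|\hQ(\tau)|\ls\Gamma^{-1/2}\sqrt{N(\sigma)N(\sigma')}\le N_*/\Gamma^{1/2}\,.
\label{eq:others}
\end{align}
Substituting (\ref{eq:squares}) and (\ref{eq:others}) in (\ref{eq:expand}), we get
\[\langle f,M(X)f\rangle\ge\big(c-(\log n)^{C'}\Gamma^{-1/2}\big)N_*\]
for constants $c,C'>0$. This is nonnegative when $\Gamma$ is a large enough power
of $\log n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:family}}\label{sec:Family}

Each property is proved by induction along the construction of $\cF$. In the
inductive step, $\sigma=(L,U,S)$ is an essential half that sits in an earlier
member $H'$ of $\cF$, and $H$ is the completion of $\sigma\sigma^\sT$. Weights in
$L$ are at least those in $H'$. We write $q=|U|$, $i=|U\setminus S|$ and
$s=|S\setminus U|$.

\paragraph{Property $(i)$.} For the cliques, and for all sets with
$r\le|R|\le2r$, it follows from (\ref{eq:wmono}). For any $R\subseteq H$, let
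$R_1,R_2\subseteq L$ be its traces on the two copies of $L$, and let
$i_j=|(R_j\cap U)\setminus S|\le i$. Then
\[w_H(R)=w(R_1)+w(R_2)-w(R\cap S)-a\,i_1i_2\,.\]
Compare $\sigma$ with its truncation $(L,U,S\cup R_2)$. Submodularity,
essentiality and (\ref{eq:ymono}) give
$w(R_2)-w(R\cap S)\ge w(S\cup R_2)-w(S)\ge a\,i\,i_2$. By symmetry,
\begin{align}
w_H(R)\ge\max\{w(R_1),w(R_2)\}\,.\label{eq:traces}
\end{align}
If $|R|>2r$, one trace has at least $r$ vertices, and $(i)$ for $H'$ applies.

We note a consequence of $(i)$ and (\ref{eq:ymono}). If a half $(L_0,U,S_0)$ sits
in a member of $\cF$, then
\begin{align}
|S_0|\ge r\quad\Longrightarrow\quad\Lambda(L_0,U,S_0)\le y(q,0)-w_r\le\Lambda(U,U,U)\,.
\label{eq:large}
\end{align}
So an essential half is either trivial or has $|S|<r$.

\paragraph{Property $(ii)$.} We claim that
\begin{align}
s\ge1\quad\Longrightarrow\quad h(2r,s)\ge0\,.\label{eq:light}
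\end{align}
Indeed, $\Lambda(\sigma)>\Lambda(U,U,U)$ and (\ref{eq:wconc}) give
$w(S)<w_{q-i}+2\beta i$. Since $|S|=q-i+s$, it follows that $h(q-i,s)<2\beta i$.
Suppose $h(2r,s)<0$. Then (\ref{eq:beta}) forces $h(r,s)\ge\beta r$, and
$ars=h(r,s)-h(2r,s)>\beta r$. Hence
\[h(q-i,s)\ge h(r,s)+ais\ge\beta r+\beta i\ge2\beta i\,,\]
a contradiction.

If $a>1/(2r)$, then (\ref{eq:light}) shows that $s=0$ at every step. By induction
no member of $\cF$ has inner vertices, and $(ii)$ is trivial.

If $a\le1/(2r)$, then $w_t$ is increasing for $t\le2r$. It is thus enough to prove
by induction that $w(R)\ge w_{2r}$ whenever $|R|\ge2r$. This is clear for the
cliques. Let $R\subseteq H$ be a smallest counterexample, so that $|R|>2r$. By
(\ref{eq:traces}) and the inductive hypothesis, both traces of $R$ have fewer than
$2r$ vertices. An inner vertex of $R\setminus S$ would have all its neighbors in
$R$ within one trace, and removing it would decrease the weight. Hence
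$R\subseteq T_H\cup S$, and $2r<|R|\le2r+s$. Concavity and (\ref{eq:light}) now give
$w(R)\ge w_{|R|}\ge\min\{w_{2r},w_{2r+s}\}=w_{2r}$, a contradiction.

\paragraph{Property $(iii)$.} The score of a half with $|S|\le r$ is one of the
finitely many numbers
\begin{align}
y(q,i)-v+ae\,,\qquad0\le i\le q\le r\,,\quad0\le v\le r\,,\quad0\le e\le\tbinom r2\,.
\label{eq:list}
\end{align}
Let $\eta>0$ be the smallest positive difference between two of them. By
(\ref{eq:large}), every proper truncation $(L_0,U,S_0)$ of the essential half
$\sigma$ has score at most $\Lambda(\sigma)-\eta$. With (\ref{eq:ymono}), this gives
\begin{align}
w(S_0)-w(S)\ge a\,i\,|(S_0\cap U)\setminus S|+\eta\,.\label{eq:gap}
\end{align}

We prove the following statement by induction. Let $W$ be a set of inner vertices
of $H$, and let $Y$ be a set disjoint from $W$ that contains all the neighbors of
$W$ outside $W$. Then
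\begin{align}
|W|\le r\big(2^{w_H(Y)/\eta}-1\big)\,.\label{eq:invariant}
\end{align}
For the cliques this holds because $W=\emptyset$ and $w(Y)\ge0$.

In the inductive step, split $W$ into its part $W_0$ in $S$ and its parts
$W_1,W_2$ in the two copies of $L\setminus S$. Split $Y$ into $Y_0,Y_1,Y_2$ in the
same way, and regard all six sets as subsets of $L$. Because $\sigma$ sits in
$H'$, the inductive hypothesis applies to $W_j$ together with
$Y_j'\equiv Y_j\cup Y_0\cup W_0$, for $j=1,2$.

If $W_0\cup W_2\cup Y_2$ is empty, then $W=W_1$ and $Y=Y_1'$, and we are done. The
same applies with the indices $1,2$ exchanged. Otherwise
\[\big(L\setminus(W_0\cup W_2),\;S\cup W_2\cup Y_2\big)\]
is a separation of $\sigma$ that gives a proper truncation, with separator
$S_0=(S\setminus W_0)\cup Y_2$. We have
\begin{align*}
w(S_0)-w(S\setminus W_0)&\le w(Y_2\cup Y_0)-w(Y_0)\,,\\
w(S)-w(S\setminus W_0)&=w(W_0\cup Y_0)-w(Y_0)\,.
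\end{align*}
The first line is submodularity. The second holds because all neighbors of $W_0$
in $S\setminus W_0$ lie in $Y_0$. Put $i_j=|Y_j\cap U|$. Subtracting the two lines
and using (\ref{eq:gap}), we get $w(Y_2\cup Y_0)\ge w(W_0\cup Y_0)+a\,i\,i_2+\eta$.
Therefore
\begin{align*}
w_H(Y)&=w(Y_1\cup Y_0)+w(Y_2\cup Y_0)-w(Y_0)-a\,i_1i_2\\
&\ge w(Y_1\cup Y_0)+w(W_0\cup Y_0)-w(Y_0)+\eta\;\ge\;w(Y_1')+\eta\,.
\end{align*}
In the same way $w_H(Y)\ge w(Y_2')+\eta$. Since $|W_0|\le r$, the inductive
hypothesis gives
\[|W|\le2r\big(2^{w_H(Y)/\eta-1}-1\big)+r\,,\]
which is (\ref{eq:invariant}). Taking $Y=T_H$ and $W=H\setminus T_H$ shows that
$\cF$ is finite.

It remains to remove the dependence on $\eta$. By (\ref{eq:large}), a half sitting
in a member of $\cF$ is essential if and only if $|S|\le r$ and its score exceeds
that of every proper truncation with $|S_0|\le r$. So $\cF$ depends on $(a,\beta)$
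only through the ordering, with ties, of the numbers (\ref{eq:list}). For given
$r$ there are finitely many orderings, and each one that occurs gives a finite
family. This proves $(iii)$.\qed

\subsection{Proof of Proposition \ref{prop:upper}}\label{sec:Upper}

Let $X$ be feasible for (\ref{eq:sdp}), with value $k$. We may assume
$k\ge\log n$. Write $x_T=\prod_{v\in T}x_v$, and define a linear functional on
polynomials of degree at most $2r$, modulo $x_v^2=x_v$, by $\tE\,x_T=X_T$. It is
nonnegative on squares of polynomials of degree at most $r$.

Let $\Sigma=\sum_vx_v$ and $\nu_t=\tE\,\Sigma^t$. If $\deg\pi\le r-1$, then
$\tE\{\Sigma\pi^2\}=\sum_v\tE(x_v\pi)^2\ge0$. Cauchy--Schwarz for these two
positive forms gives $\nu_t^2\le\nu_{t-1}\nu_{t+1}$ for $1\le t<2r$, and hence
\begin{align}
\nu_{t+1}\ge k\,\nu_t\,,\qquad0\le t<2r\,.\label{eq:growth}
\end{align}
Consequently, $\tE$ of a fixed monic polynomial of degree $t$ in $\Sigma$ equals
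$(1+o(1))\nu_t$. In particular $\sum_{|T|=t}X_T=\tE\binom\Sigma t\approx\nu_t$. So
far we have not used $X_T\ge0$.

Fix $1\le s\le r$. For $|S|=s$, let $g_S$ be the product of $g_e$ over the pairs
inside $S$, and $g_{A,S}$ the product over the pairs joining $A$ to $S$. Define
\[\pi_S=g_S\sum_{|A|=r,\;A\cap S=\emptyset}g_{A,S}\,x_A\,,\qquad
\pi_S'=x_S\,\Sigma^{r-s}\,.\]
Since $X$ is supported on cliques, on which every $g_e$ equals $1-p$,
\begin{align*}
\sum_S\tE\{\pi_S\pi_S'\}&=(1-p)^{rs+\binom s2}\binom{r+s}s\,
\tE\Big\{\binom\Sigma{r+s}\Sigma^{r-s}\Big\}\approx\nu_{2r}\,,\\
\sum_S\tE\{\pi_S'^2\}&=\tE\Big\{\binom\Sigma s\Sigma^{2r-2s}\Big\}\approx\nu_{2r-s}\,,\\
\sum_S\tE\{\pi_S^2\}&=\sum_{|A|=|B|=r}Z_{A,B}X_{A\cup B}\,,\qquad
Z_{A,B}\equiv\sum_{S\cap(A\cup B)=\emptyset}g_S^2\,g_{A,S}\,g_{B,S}\,.
\end{align*}

\begin{lemma}\label{lem:Z}
We have $Z_{A,A}\ls E_{r,s}$. If $A\ne B$ and $|A\cup B|=t$, then
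$|Z_{A,B}|\ls1+E_{t,s}^{1/2}$.
\end{lemma}
\begin{proof}
Let $t=|A\cup B|$ in both cases. Expand each squared factor by
$g^2=(1-2p)g+p(1-p)$. This gives boundedly many terms. Consider one in which
$\Delta$ edges are deleted, at the cost of a factor $p^\Delta$, and $j$ vertices of
$S$ become isolated. Summing over the isolated vertices gives a factor of at most
$n^j$. What remains is an entry of the diagonal matrix of a shape with
$U=V=A\cup B$.

In applying Corollary \ref{cor:event} we may count the pairs inside $A\cup B$ as
edges, since they cancel in $w(H)-\rho$. Then $w(H)=w_{t+s}-j+a\Delta$, and
$\rho\ge\min\{w_t,w_{t+s}\}$ by concavity. Moreover
$j-a\Delta\le w_{t+s}-w_{t+s-j}$, because all edges at the isolated vertices were
deleted. Up to logarithms, the term is thus at most $n$ to the power
\[\tfrac12\big(w_{t+s}-w_{t+s-j}\big)+\tfrac12\big(w_{t+s}-\min\{w_t,w_{t+s}\}\big)\,.\]
If $A\ne B$, each vertex of $S$ has an unsquared edge to $A\setminus B$, so $j=0$.
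If $A=B$, then $t=r$, and the exponent is at most $h(r,s)$ by (\ref{eq:wmono}).
\end{proof}

By Cauchy--Schwarz, Lemma \ref{lem:Z} and $X_T\ge0$,
\[\nu_{2r}^2\ls\nu_{2r-s}\Big(\nu_rE_{r,s}+\sum_{t=r+1}^{2r}\nu_t\big(1+E_{t,s}^{1/2}\big)\Big)\,.\]
Divide by $\nu_{2r}\nu_{2r-s}$ and use (\ref{eq:growth}). The sequence
$k^{t-2r}E_{t,s}^{1/2}$ is geometric in $t$, so on $r\le t\le2r$ it is largest at
an endpoint. Also $E_{r,s}\ge1$ by (\ref{eq:wmono}). We obtain
\[k^s\ls1+k^{-r}E_{r,s}+E_{2r,s}^{1/2}\,.\]
Thus $k\ls\max\{1,E_{r,s}^{1/(r+s)},E_{2r,s}^{1/(2s)}\}$ for every $s$, which is
the claim.\qed

\subsection{Proof of Theorem \ref{thm:las}}

\paragraph{Upper bounds.} We keep the notation of Section \ref{sec:Upper}, but no
longer assume $X_T\ge0$. Let $\gamma$ be a shape with $|U|=|V|=r$. The matrix
$(X_{\xi(U)\cup\zeta(V)})_{\xi,\zeta}$, indexed by ordered $r$-tuples, is positive
semidefinite with trace $\approx\nu_r$. Hence
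\begin{align}
\Big|\sum_{\xi,\zeta}(J_\gamma)_{\xi,\zeta}\,X_{\xi(U)\cup\zeta(V)}\Big|
\ls\|J_\gamma\|_2\,\nu_r\,.\label{eq:trace}
\end{align}
In all the shapes below $U\cup V$ is a clique, so every separator contains $U$ or
$V$.

First take the $2r$-clique with $U,V$ disjoint. The left side of (\ref{eq:trace})
is $\approx\nu_{2r}$, and $\rho=w_r$. So $k^r\ls E_{r,r}^{1/2}$, which is the upper
bound in (\ref{eq:lasr}). The lower bound there follows from Theorem
\ref{thm:value}.

Now let $r=2$ and $s=1$. Pairing $\pi_{\{v\}}$ with $x_v$ gives
$\nu_3^2\ls\nu_1\sum_{A,B}Z_{A,B}X_{A\cup B}$. The terms $A=B$ contribute
$\ls np^2\nu_2$, by Lemma \ref{lem:Z} and because $X_A$ is a diagonal entry of
$M(X)$. In the other terms we may insert a factor $g_e/(1-p)$ for each pair
$e\subseteq A\cup B$, and then use (\ref{eq:trace}). Disjoint $A,B$ give the
$5$-clique, of norm $\ls1+n^{(w_5-w_2)/2}=1+n^{3/2}p^{9/2}$. Pairs with one common
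vertex give the $4$-clique with one squared edge. After expanding the square, both
resulting terms have norm $\ls n^{(w_4-w_2)/2}\le np^2$. As $np^2\ge1$,
(\ref{eq:growth}) yields
\[k^3\le\frac{\nu_3^2}{\nu_1\nu_2}\ls np^2+n^{3/2}p^{9/2}\,.\]
Together with $k\ls n^{1/2}p^{5/4}$, this is the upper bound in (\ref{eq:las4}).

\paragraph{Lower bound in (\ref{eq:las4}).} For $a\ge1/5$ the maximum is
$k_2(n,p)$, and Theorem \ref{thm:value} applies. Let $a\le1/5$, $r=2$ and
$\beta=(1-3a)/2$. Then $z_2=z_5=-5a$ and $z_3=-6a$, and (\ref{eq:ymono}) still
holds.

We apply Proposition \ref{prop:psd} with $\cF=\{K_0,\dots,K_4,K_5^*\}$, where
$K_5^*$ is the $5$-clique with four roots, and with $F(H)=z_{|H|}$. We take
$\cE=\cE_0\cup\{\sigma_\triangle\}$. Here $\sigma_\triangle$ is a triangle in which
$U$ is an edge and $S$ is the opposite vertex. By (\ref{eq:score}), its score is
$z_5-4a-1$, while scores in $\cE_0$ are given by (\ref{eq:score2}).

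To check (A) for a diagram without inner vertices, we need as before a truncation
in $\cE$ with score at least (\ref{eq:target}). If $s=0$, we use the half itself.
If $s\ge\max\{i,1\}$, we use the trivial half and the first inequality in
(\ref{eq:opt2}), since $\beta(i+s)\le2\beta s\le h(2,s)$. The remaining case is
$s=1$, $i=2$, where $R$ is a single vertex and $\Lambda_*=z_5-4a-1$. If this vertex
is adjacent to both vertices of $U$, the half is $\sigma_\triangle$. Otherwise the
half has a truncation $(U,U,\{u\})$, with score $z_3-a-1\ge\Lambda_*$.

Next let $\bar\tau=K_5^*$. If no edge joins $U$ to $V$, then
$\tau=\sigma_\triangle\sigma_\triangle^\sT$ and $\rho(\tau)=1$, so (A) holds with
equality. Otherwise there are two disjoint paths from $U$ to $V$, and
$\rho(\tau)\ge\min\{w_2,w_5\}=w_2$. Then $F(\tau)-\rho(\tau)\le z_2-w_2$, and the
trivial halves suffice.

Condition (B) for $\cE_0$ was checked in the proof of Theorem \ref{thm:main}.
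Every degeneration of $\sigma_\triangle$ has $\rho=w_2$, and the trivial half
works because $(z_5-4a-1)+2(1-w_2)\le z_2-w_2$.

Hence $M(X)\succeq0$. By (\ref{eq:alpha}), the solution $X/X_\emptyset$ has value
$n\alpha_1'/\alpha_0'\approx n^\beta=n^{1/2}p^{3/2}$.\qed

\begin{thebibliography}{XFQT26}

\bibitem[AKS98]{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Finding a large
hidden clique in a random graph}, Random Structures \& Algorithms \textbf{13}
(1998), 457--466.

\bibitem[AMP16]{AMP} K.~Ahn, D.~Medarametla, and A.~Potechin, \emph{Graph matrices:
norm bounds and applications}, arXiv:1604.03423.

\bibitem[BHK$^+$19]{BHK} B.~Barak, S.~B.~Hopkins, J.~Kelner, P.~K.~Kothari,
A.~Moitra, and A.~Potechin, \emph{A nearly tight sum-of-squares lower bound for the
planted clique problem}, SIAM J. Comput. \textbf{48} (2019), 687--735.

\bibitem[CO05]{CO} A.~Coja-Oghlan, \emph{The Lov\'asz number of random graphs},
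Combin. Probab. Comput. \textbf{14} (2005), 439--465.

\bibitem[DM15]{DM} Y.~Deshpande and A.~Montanari, \emph{Improved sum-of-squares
lower bounds for hidden clique and hidden submatrix problems}, COLT 2015,
arXiv:1502.06590.

\bibitem[dRPR24]{dRPR} S.~F.~de~Rezende, A.~Potechin, and K.~Risse, \emph{Clique is
hard on average for Sherali--Adams with bounded coefficients}, arXiv:2404.16722.

\bibitem[FK03]{FK} U.~Feige and R.~Krauthgamer, \emph{The probable value of the
Lov\'asz--Schrijver relaxations for maximum independent set}, SIAM J. Comput.
\textbf{32} (2003), 345--370.

\bibitem[FLS07]{FLS} M.~Freedman, L.~Lov\'asz, and A.~Schrijver, \emph{Reflection
positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math. Soc.
\textbf{20} (2007), 37--51.

\bibitem[HKP15]{HKP} S.~B.~Hopkins, P.~K.~Kothari, and A.~Potechin, \emph{SoS and
planted clique: tight analysis of MPW moments at all degrees and an optimal lower
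bound at degree four}, arXiv:1507.05230.

\bibitem[JPR$^+$21]{JPRTX} C.~Jones, A.~Potechin, G.~Rajendran, M.~Tulsiani, and
J.~Xu, \emph{Sum-of-squares lower bounds for sparse independent set}, FOCS 2021,
arXiv:2111.09250.

\bibitem[JPRX23]{JPRX} C.~Jones, A.~Potechin, G.~Rajendran, and J.~Xu,
\emph{Sum-of-squares lower bounds for densest $k$-subgraph}, STOC 2023,
arXiv:2303.17506.

\bibitem[Juh82]{Juh} F.~Juh\'asz, \emph{The asymptotic behaviour of Lov\'asz'
$\vartheta$ function for random graphs}, Combinatorica \textbf{2} (1982), 153--155.

\bibitem[Las01]{Las} J.~B.~Lasserre, \emph{Global optimization with polynomials and
the problem of moments}, SIAM J. Optim. \textbf{11} (2001), 796--817.

\bibitem[Lov67]{Lov} L.~Lov\'asz, \emph{Operations with structures}, Acta Math.
Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem[MPW15]{MPW} R.~Meka, A.~Potechin, and A.~Wigderson, \emph{Sum-of-squares
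lower bounds for planted clique}, STOC 2015, arXiv:1503.06447.

\bibitem[MW13]{MW} R.~Meka and A.~Wigderson, \emph{Association schemes,
non-commutative polynomial concentration, and sum-of-squares lower bounds for
planted clique}, arXiv:1307.7615.

\bibitem[Pan21]{Pang} S.~Pang, \emph{SOS lower bound for exact planted clique},
CCC 2021.

\bibitem[Par03]{Par} P.~A.~Parrilo, \emph{Semidefinite programming relaxations for
semialgebraic problems}, Math. Program. \textbf{96} (2003), 293--320.

\bibitem[PR20]{PR} A.~Potechin and G.~Rajendran, \emph{Machinery for proving
sum-of-squares lower bounds on certification problems}, arXiv:2011.04253.

\bibitem[PX26]{PX} A.~Potechin and J.~Xu, \emph{Sharp Lov\'asz-theta bounds on
random graphs}, arXiv:2609.30064.

\bibitem[RS15]{RS} P.~Raghavendra and T.~Schramm, \emph{Tight lower bounds for
planted clique in the degree-4 SOS program}, arXiv:1507.05136.

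\bibitem[RT23]{RT} G.~Rajendran and M.~Tulsiani, \emph{Concentration of polynomial
random matrices via Efron--Stein inequalities}, SODA 2023.

\bibitem[XFQT26]{XFQT} H.~Xu, S.~Fu, Y.~Qiao, and D.~Tao, \emph{Sharp norms from
finite structure: graph matrices and structured chaoses}, arXiv:2609.14266.

\end{thebibliography}

\end{document}
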